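# Optimal approximation of constraint diversity in Max-k-CSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of finding $s$ good assignments to a Boolean $k$-CSP whose sets of satisfied constraints are far apart. Goswami and Srinivasan approximate the diversity within about $2^{-k}$ and the value within about $2^{1-k}$. For max-min diversity they need $s=O(\log^{1/4}n)$. We obtain the factor $(1-o(1))k/2^k$ for both quantities simultaneously, for max-min and max-sum diversity, and for every $s$. The leading constant cannot be improved in either factor unless $\mathrm{NP}\subseteq\mathrm{BPP}$. For $k$-SAT in the local lemma regime, we also improve the relative distance between satisfying assignments from $\frac12-\Theta(k^{-1/2})$ to $\frac12-\frac1k-\varepsilon$.

## 1. Introduction

### 1.1 The problem

An instance $\Phi$ consists of constraints $C_1,\dots,C_m:\{0,1\}^n\to\{0,1\}$, each depending on at most $k$ variables, with positive rational weights $w_i$. Put
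$$\mathrm{val}(x)=\sum_i w_iC_i(x),\qquad d(x,y)=\sum_i w_i\,|C_i(x)-C_i(y)|,\qquad \mathrm{OPT}=\max_x\mathrm{val}(x).$$
The function $d$ is a pseudometric, and
$$|\mathrm{val}(x)-\mathrm{val}(y)|\le d(x,y)\le \mathrm{val}(x)+\mathrm{val}(y).\tag{1}$$

For $s\ge2$, the diversity $\mathrm{div}(x^1,\dots,x^s)$ is either the minimum (*Max-Min*) or the average (*Max-Sum*) of $d(x^j,x^l)$ over $j<l$. For a threshold $0\le Q\le\mathrm{OPT}$, let $D(Q)$ be the largest diversity of an $s$-tuple of assignments that all have value at least $Q$.

A **$(c_1,c_2)$-approximation** takes $\Phi,s,Q$ and returns $y^1,\dots,y^s$ with
$$\mathrm{div}(y^1,\dots,y^s)\ge c_1D(Q)\qquad\text{and}\qquad \mathrm{val}(y^j)\ge c_2Q\ \text{ for all }j.$$

This is the constraint diversity problem of Goswami and Srinivasan [GS]. They write $Q=c\cdot\mathrm{OPT}$ and run their algorithm for each guess of $\mathrm{OPT}$. We also treat the version in which only $c$ is given and a single answer is required.

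An algorithm is *efficient* if it is randomized and, for fixed $k$ and accuracy $\varepsilon$, runs in expected time polynomial in $s$ and the size of $\Phi$. The exponent of $s$ may depend on $k$ and $\varepsilon$. All $o(1)$ terms refer to $k\to\infty$. As is customary, we describe the algorithms in exact arithmetic. The estimates have slack for numerical error.

### 1.2 Previous results

The best previous guarantees for general $k$-CSPs are those of [GS]:

| Objective | Number of solutions | $(c_1,c_2)$ |
|---|---|---|
| Max-Sum | $s=\mathrm{poly}(n)$ | $(2^{-k}-\varepsilon,\ 2^{1-k}-\varepsilon)$ |
| Max-Min | $s=O(\log^{1/4}n)$ | $(2^{-k}-\varepsilon,\ 2^{1-k}-\varepsilon)$ |

Their guarantees for $k$-SAT are the same, and they ask whether one can do better there.

Their method is a reduction to the simultaneous approximation of several CSPs, studied by Bhangale, Kopparty and Sachdeva [BKS]. For Max-Min it uses $s+1$ instances. This route meets a barrier: under the Exponential Time Hypothesis, $\omega(\log n)$ general simultaneous instances admit no nonzero approximation factor in polynomial time [BKS].

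For a *single* solution, Charikar, Makarychev and Makarychev [CMM] obtained the ratio $\Omega(k/2^k)$, and the constant was improved in [MM]. Recently Bakshi [Ba] obtained $k/2^k-\varepsilon$ for $k\ge10$, and Y. Makarychev [Ma] independently obtained $(1-o(1))k/2^k$. These results concern one objective and do not provide the simultaneous guarantees needed in [GS].

### 1.3 New results

**Theorem 1 (main theorem).** There are numbers $\gamma_k=(1-o(1))k/2^k$ such that, for every sufficiently large $k$, both Max-Min and Max-Sum have an efficient $(\gamma_k,\gamma_k)$-approximation for all $s\ge2$.

If only $c$ is given and $Q=c\cdot\mathrm{OPT}$ is unknown, there is an efficient $(\gamma_k/2,\gamma_k/2)$-approximation.

Compared with [GS], the first statement gains a factor of about $k$ in diversity and about $k/2$ in value, and it removes the restriction on $s$. Both factors are optimal.

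**Theorem 2.** Fix $k\ge3$ and $s\ge2$, and let $N$ be the least power of two greater than $k$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, every efficient $(c_1,c_2)$-approximation for either objective has
$$c_1\le\frac N{N-1}\cdot\frac N{2^k}\qquad\text{and}\qquad c_2\le\frac N{2^k}.$$
The bound on $c_1$ holds even for $k$-SAT with $Q=0$.

Thus each factor $\gamma_k$ is optimal up to $1+o(1)$ when $k=2^r-1$, and up to $2+o(1)$ for all $k$.

The restriction on $s$ can be removed for small $k$ as well.

**Theorem 3.** For every $k\ge2$ and $\varepsilon>0$, Max-Min has an efficient $(2^{-k}-\varepsilon,\,2^{1-k}-\varepsilon)$-approximation for all $s\ge2$.

For $k$-SAT, where clauses have at most $k$ literals, the value factor improves from $2^{1-k}$ to an absolute constant. This answers the question of [GS] for large $k$.

**Theorem 4.** Suppose that weighted Max-$k$-SAT has a polynomial-time $\alpha$-approximation, for example $\alpha=3/4$ [GW]. For sufficiently large $k$ and all $s\ge2$, both objectives have an efficient $(\gamma_k,(1-o(1))\alpha)$-approximation on $k$-SAT instances.

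Finally, consider a CNF formula in which every clause has exactly $k\ge3$ variables and shares variables with at most $2^k/e-1$ other clauses. For such formulas, [GS] find $2^{o(n)}$ satisfying assignments at pairwise relative Hamming distance at least
$$H_2^{-1}\Big(1-\frac2{k\ln2}\Big)=\frac12-\frac{1+o(1)}{\sqrt k},$$
where $H_2$ is the binary entropy function.

**Theorem 5.** For such a formula, let $0<\varepsilon\le\frac12$ and $2\le s\le e^{\varepsilon^2n/2}$. With probability at least $\frac12$, the outputs of $s$ independent runs of the Moser–Tardos algorithm have all pairwise Hamming distances greater than $(\frac12-\frac1k-\varepsilon)n$.

Since $H_2(\frac12-t)\ge1-4t^2$, this is a larger distance for every $k\ge3$ once $\varepsilon$ is small. It also allows exponentially many assignments.

### 1.4 Method

We replace assignments by product distributions. For distributions $\mu,\nu$ on $\{0,1\}^n$, let $\mathrm{val}(\nu)$ be the expected value, and let $d(\mu,\nu)$ be the expected distance between *independent* samples. We identify an assignment with its point mass. The triangle inequality and (1) still hold, but $d(\nu,\nu)$ may be positive. The diversity of a tuple of distributions is defined from these distances.

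Section 2 partitions the cube into polynomially many subcubes, so that tuples of product distributions on them can be rounded with almost no loss. Sections 3 and 4 find on each subcube one product distribution whose self-distance is large compared with its distance to every point of the subcube. This single property controls both diversity and value, so no simultaneous optimization is needed.

## 2. Rounding product distributions

**Proposition 6.** Fix $k\ge2$ and $0<\varepsilon<1/4$. Given $\Phi$ and $s$, one can efficiently partition $\{0,1\}^n$ into $s^{O_{k,\varepsilon}(1)}$ subcubes, called *cells*, with the following property. Given product distributions $\nu_1,\dots,\nu_s$, each supported in a cell, one can efficiently find assignments $y^1,\dots,y^s$ with
$$\mathrm{div}(y^1,\dots,y^s)\ge(1-4\varepsilon)\,\mathrm{div}(\nu_1,\dots,\nu_s),$$
$$\min_j\mathrm{val}(y^j)\ge(1-4\varepsilon)\min_j\mathrm{val}(\nu_j).$$

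The idea of branching on heavy variables, and perturbing when heavy variables remain, comes from [BKS]. Here all objectives involve the same constraints, and it will suffice to fix $O(\log s)$ variables.

Throughout this section, set
$$\eta=\frac\varepsilon k,\qquad q=\Big(\frac\eta2\Big)^k,\qquad \kappa=\frac{\eta q^2}{32},\qquad L=2\ln\frac{s+1}\kappa,\qquad h=\Big\lceil\frac{2L}{\varepsilon^2\kappa}\Big\rceil .$$
Note that $h=O_{k,\varepsilon}(\log s)$.

### 2.1 The partition

In a subcube $\sigma$, the *degree* of a free variable $v$ is the total weight of the constraints whose restriction to $\sigma$ actually depends on $v$. Let $\Delta(\sigma)$ be the largest degree, or $0$ if there is no free variable. Degrees can only decrease when more variables are fixed.

The *children* of $\sigma$ are obtained by fixing its $h$ free variables of largest degree in all possible ways. If it has fewer than $h$ free variables, we fix them all. By construction:

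> $(\ast)$ If $\rho$ is a child of $\sigma$ and $\Delta(\rho)>0$, then $\sigma$ has $h$ free variables whose degrees in $\sigma$ are at least $\Delta(\rho)$.

The cells are the grandchildren of $\{0,1\}^n$. There are at most $4^h$ of them.

A product distribution on $\sigma$ is *smooth on $\sigma$* if every free variable takes each value with probability at least $\eta$. To *smooth* a product distribution on $\sigma$, flip each free variable of $\sigma$ independently with probability $\eta$. A given constraint sees no flip with probability at least $1-\varepsilon$. Hence smoothing retains at least a $1-\varepsilon$ fraction of the value, and smoothing two distributions retains at least a $1-2\varepsilon$ fraction of their distance.

### 2.2 Small degrees give concentration

The next lemma is a weighted form of the tail bound of [GLSS].

**Lemma 7.** Let $Z=\sum_iw_if_i$, where the $f_i$ are $\{0,1\}$-valued functions of independent random variables. Suppose that, for each variable, the functions depending on it have total weight at most $\Delta$. Then
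$$\Pr\big[Z<(1-\varepsilon)\mathbb EZ-\tfrac12\varepsilon\kappa h\Delta\big]\le e^{-L}.$$

*Proof.* If $\Delta=0$, then $Z$ is constant. Otherwise we use Finner's generalized Hölder inequality [Fi]. It states that $\mathbb E\prod_iF_i^{a_i}\le\prod_i(\mathbb EF_i)^{a_i}$ for nonnegative functions $F_i$ of independent variables and exponents $a_i\ge0$, provided that for each variable the exponents of the functions depending on it sum to at most $1$.

Take $F_i=e^{-\varepsilon f_i}$ and $a_i=w_i/\Delta$. Since
$$\mathbb EF_i=1-(1-e^{-\varepsilon})\mathbb Ef_i\le e^{-\varepsilon(1-\varepsilon)\mathbb Ef_i},$$
we get $\mathbb Ee^{-\varepsilon Z/\Delta}\le e^{-\varepsilon(1-\varepsilon)\mathbb EZ/\Delta}$. By Markov's inequality, the probability in the lemma is at most $e^{-\varepsilon^2\kappa h/2}\le e^{-L}$. ∎

### 2.3 Large degrees give diversity

**Lemma 8.** Suppose that $\sigma$ has $h$ free variables of degree at least $\Delta>0$, and that $\nu$ is smooth on $\sigma$. One can efficiently sample $y^1,\dots,y^{s+1}$, each with marginal law $\nu$, so that with probability at least $\kappa$ all pairwise distances are at least $\kappa h\Delta$.

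*Proof.* Choose a uniformly random subset $I$ of the free variables. Sample the variables outside $I$ once from $\nu$, and use these values in every $y^j$. Then sample the variables in $I$ from $\nu$ independently for each $j$. Each $y^j$ has law $\nu$.

Consider the constraints restricted to $\sigma$. Say that a constraint *belongs to* $v$ if $v$ is the only variable of $I$ on which it depends, and the common values outside $I$ reduce it to $x_v$ or $1-x_v$. Let $b_v$ be the total weight belonging to $v$. No constraint belongs to two variables, so
$$d(y^j,y^l)\ge\sum_{v:\ y^j_v\ne y^l_v}b_v.$$

If a constraint depends on $v$, then some setting of its other variables makes it sensitive to $v$. It therefore belongs to $v$ with probability at least $2^{-k}\eta^{k-1}\ge q$. Thus $0\le b_v\le\deg(v)$ and $\mathbb Eb_v\ge q\deg(v)$, which gives
$$\Pr[b_v\ge q\deg(v)/2]\ge q/2.$$

Call one of the $h$ given variables *good* if $b_v\ge q\Delta/2$. The expected number of good variables is at least $qh/2$. Hence, with probability at least $q/4$, there are at least $qh/4$ of them.

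Fix $I$ and the common values so that this holds. Good variables lie in $I$. Two samples differ at each good variable independently, with probability at least $2\eta(1-\eta)\ge\eta$. By the Chernoff bound, they differ on at least $\eta qh/8$ good variables, except with probability at most $e^{-\eta qh/32}\le e^{-L}$. Their distance is then at least $\eta q^2h\Delta/16\ge\kappa h\Delta$.

Since $\binom{s+1}2e^{-L}\le\frac12$, the overall success probability is at least $q/8\ge\kappa$. ∎

### 2.4 Proof of Proposition 6

Let $A=\mathrm{div}(\nu_1,\dots,\nu_s)$ and $B=\min_j\mathrm{val}(\nu_j)$. Among the cells supporting the $\nu_j$, let $\rho$ maximize $\Delta(\rho)$, and let $\sigma$ be its parent. In each of three cases we give a procedure that succeeds with probability $\Omega_{k,\varepsilon}(1)$. Success can be checked, so we repeat until it occurs.

**Case 1: $\kappa h\Delta(\rho)\le A$.** Smooth each $\nu_j$ on its own cell, obtaining $\tilde\nu_j$. Let $M_j$ be the weight of the constraints that are not identically zero on that cell. Every sample has value at most $M_j$, and $\mathrm{val}(\tilde\nu_j)\ge\eta^kM_j$. It follows that
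$$\Pr_{y\sim\tilde\nu_j}\big[\mathrm{val}(y)\ge(1-\varepsilon)\mathrm{val}(\tilde\nu_j)\big]\ge\varepsilon\eta^k\ge\kappa.$$
By rejection sampling, draw the $y^j$ independently from the $\tilde\nu_j$ conditioned on these events. Every $y^j$ has value at least $(1-2\varepsilon)B$.

Without the conditioning, Lemma 7 applies to $d(y^j,y^l)$ with $\Delta=\Delta(\rho)$. The independent variables are the free coordinates of the two samples. The conditioning increases the probability of any event about this pair by a factor of at most $\kappa^{-2}$. Hence, except with probability at most $\binom s2\kappa^{-2}e^{-L}\le\frac12$, every pair satisfies
$$d(y^j,y^l)\ge(1-3\varepsilon)\,d(\nu_j,\nu_l)-\varepsilon A/2.$$
Taking the minimum or the average gives diversity at least $(1-4\varepsilon)A$.

**Case 2: $\kappa h\Delta(\rho)>A$ and $\kappa h\Delta(\sigma)\le2B$.** Take a distribution $\nu_j$ supported in $\rho$, and smooth it on the larger subcube $\sigma$. The result $\tilde\nu$ has value at least $(1-\varepsilon)B$.

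By $(\ast)$, Lemma 8 applies to $\sigma$ and $\tilde\nu$ with $\Delta=\Delta(\rho)$. Keep the first $s$ samples. With probability at least $\kappa$, all their pairwise distances exceed $A$.

Each sample has law $\tilde\nu$. By Lemma 7 with $\Delta=\Delta(\sigma)$, its value is at least $(1-\varepsilon)^2B-\varepsilon B\ge(1-3\varepsilon)B$, except with probability at most $e^{-L}$. Both requirements therefore hold with probability at least $\kappa-se^{-L}\ge\kappa/2$.

**Case 3: $\kappa h\Delta(\rho)>A$ and $\kappa h\Delta(\sigma)>2B$.** By $(\ast)$, Lemma 8 applies to the whole cube and the uniform distribution, with $\Delta=\Delta(\sigma)\ge\Delta(\rho)$. With probability at least $\kappa$, it gives $s+1$ assignments whose pairwise distances all exceed $\max(A,2B)$. By (1), at most one of them has value below $B$. Discard an assignment of least value. ∎

## 3. Centers

For a distribution $\nu$, write $r_i=\Pr_\nu[C_i=1]$ and
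$$V(\nu)=\sum_iw_ir_i(1-r_i)=\tfrac12d(\nu,\nu).$$
Clearly $V(\nu)\le\mathrm{val}(\nu)$.

**Definition.** A product distribution $\nu$ supported in a subcube $\rho$ is a *$\beta$-center* of $\rho$ if
$$d(x,\nu)\le V(\nu)/\beta\qquad\text{for every }x\in\rho.$$

A center automatically has good value. Indeed, by (1), every $x\in\rho$ satisfies
$$\mathrm{val}(x)\le\mathrm{val}(\nu)+V(\nu)/\beta\le(1+1/\beta)\,\mathrm{val}(\nu).\tag{2}$$

We use the following classical fact. In an explicitly given finite pseudometric space, choosing $s$ points of maximum diversity has a polynomial-time $\frac12$-approximation, both for Max-Min [RRT] and for Max-Sum [HRT]. In the next lemma, this factor $\frac12$ affects only a lower-order term.

**Lemma 9.** Suppose that for every cell $\rho$ of Proposition 6 we can efficiently find a $\beta$-center $\nu_\rho$ with $\mathrm{val}(\nu_\rho)\ge\alpha\max_{x\in\rho}\mathrm{val}(x)$. Then both objectives have an efficient $(c_1,c_2)$-approximation with
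$$c_1=(1-4\varepsilon)\frac\beta{1+2\beta},\qquad c_2=(1-4\varepsilon)\alpha.$$

*Proof.* Let $\mathcal M$ consist of the centers $\nu_\rho$ of value at least $\alpha Q$. It contains the center of every cell that has an assignment of value at least $Q$. Put $V^*=\max_{\nu\in\mathcal M}V(\nu)$.

We form two candidate tuples.

1. Take $s$ copies of a center in $\mathcal M$ attaining $V^*$. This tuple has diversity $2V^*$.
2. Build a pseudometric space with $s$ copies of each member of $\mathcal M$. Two distinct points representing $\mu$ and $\nu$ are at distance $d(\mu,\nu)$, also when $\mu=\nu$. Choose $s$ points using the $\frac12$-approximation.

Let $A$ be the larger of the two diversities, so that $A\ge2V^*$.

Take a tuple $x^1,\dots,x^s$ attaining $D(Q)$, and let $\mu_j\in\mathcal M$ be the center of the cell containing $x^j$. By the triangle inequality,
$$d(\mu_j,\mu_l)\ge d(x^j,x^l)-2V^*/\beta.$$
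The second candidate therefore shows that
$$2A\ge D(Q)-2V^*/\beta\ge D(Q)-A/\beta.$$
Thus $A\ge\frac\beta{1+2\beta}D(Q)$. Apply Proposition 6 to the better candidate. ∎

## 4. Constructing centers

From now on, for sufficiently large $k$, set
$$\theta=\sqrt{\frac{10\ln k}k},\qquad\beta=(1-5\theta)\frac k{2^k},$$
and define $\lambda\in(0,\frac12)$ by $(1-\lambda)^k=1/(2k^2)$.

### 4.1 A semidefinite program and its rounding

Consider weighted conjunctions $T$, each of $k$ literals on distinct variables. We use the standard relaxation, in essentially the form of [MM]. It has a unit vector $u_a$ for each literal $a$, with $u_{\bar a}=-u_a$, and a vector $z_T$ for each conjunction:
$$\text{maximize }\sum_Tw_T\|z_T\|^2\quad\text{subject to}\quad\langle z_T,u_a\rangle=\|z_T\|^2\quad(a\in T).\tag{3}$$
To see that this is a relaxation, fix a unit vector $e_0$. Assign $e_0$ to the true literals and the satisfied conjunctions, and put $z_T=0$ for the other conjunctions. By Cauchy–Schwarz, every feasible solution has $\|z_T\|\le1$.

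Call $T$ *high* if $\|z_T\|^2\ge\frac1{(1-2\theta)k}$.

**Lemma 10.** Given a feasible solution of (3), one can efficiently sample an assignment that satisfies each high conjunction with probability at least $k^52^{-k}$.

Bounds of this kind are proved in [Ba, Ma] using Mulgund's Gaussian comparison inequality. We give an elementary proof using a different rounding.

*Proof.* Draw a standard Gaussian vector $g$. Then set the variables independently, making the literal $a$ true with probability
$$\tfrac12\big(1+\tanh(\sqrt\theta\,\langle g,u_a\rangle)\big).$$
This is consistent with negation because $\tanh$ is odd. A conjunction $T$ is satisfied with probability $2^{-k}\mathbb EF(g)$, where
$$F(g)=\prod_{a\in T}\big(1+\tanh(\sqrt\theta\,\langle g,u_a\rangle)\big).$$

Suppose that $T$ is high. Put $\zeta=\|z_T\|^2$ and $b=\sqrt\theta\,z_T/\zeta$. Then $\|b\|^2=\theta/\zeta$, and $\langle b,u_a\rangle=\sqrt\theta$ for every $a\in T$. Shifting the Gaussian and applying Jensen's inequality gives
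$$\ln\mathbb EF(g)=\ln\mathbb E\big[F(g+b)\,e^{-\langle b,g\rangle-\|b\|^2/2}\big]\ge\mathbb E\ln F(g+b)-\frac\theta{2\zeta}.$$

For $a\in T$, the variable $Y=\sqrt\theta\,\langle g+b,u_a\rangle$ has mean $\theta$ and variance $\theta$. Also
$$\ln(1+\tanh Y)=Y-\ln\cosh Y\ge Y-Y^2/2,$$
and the right side has expectation $\theta(1-\theta)/2$. Summing over the $k$ literals,
$$\ln\mathbb EF(g)\ge\frac\theta2\Big((1-\theta)k-\frac1\zeta\Big)\ge\frac{\theta^2k}2=5\ln k.\qquad∎$$

### 4.2 The construction

**Proposition 11.** For sufficiently large $k$, one can efficiently find a $\beta$-center of any subcube, with the marginals of all free variables in $[\lambda,1-\lambda]$.

*Proof.* By restricting the constraints, we may assume that the subcube is the whole cube. Add dummy variables so that each constraint is written on exactly $k$ variables. They are discarded at the end.

Negating a constraint changes neither $d$ nor $V$. We may therefore assume that each $C_i$ has probability $p_i\le\frac12$ under the uniform distribution $\nu_0$. Within this proof, $\mathrm{val}$ refers to this modified instance. Put $V_0=V(\nu_0)$, and note that $\mathrm{val}(\nu_0)\le2V_0$.

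Call a constraint *sparse* if it accepts at most $k^2$ of its $2^k$ local assignments, and *dense* otherwise. A dense constraint has $p_i(1-p_i)\ge k^22^{-k-1}$. So the total weight of the dense constraints satisfies
$$W_{\rm dense}\le2^{k+1}V_0/k^2.\tag{4}$$

Split each sparse constraint into conjunctions, one for each accepting local assignment and each with the original weight. Sparse constraints have $p_i\le k^22^{-k}\le\theta$. Hence the total weight of these conjunctions is
$$W_{\rm conj}=2^k\sum_{i\text{ sparse}}w_ip_i\le\frac{2^kV_0}{1-\theta}.\tag{5}$$

Let $f(x)$ be the weight of the sparse constraints satisfied by $x$. This equals the weight of the satisfied conjunctions. Solve (3) for these conjunctions and let $S$ be its value. Then $f(x)\le S$ for every $x$.

**Case A: $2^kV_0\ge(1-4\theta)kS$.** Output $\nu_0$. By (1) and (4), every $x$ satisfies
$$d(x,\nu_0)\le S+W_{\rm dense}+2V_0\le\frac{2^kV_0}k\Big(\frac1{1-4\theta}+\frac2k+\frac{2k}{2^k}\Big)\le\frac{V_0}\beta.$$
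The last step uses $\frac2k+\frac{2k}{2^k}\le\frac3k\le\theta\le\frac1{1-5\theta}-\frac1{1-4\theta}$.

**Case B: $2^kV_0<(1-4\theta)kS$.** By (4), $W_{\rm dense}\le S$. Thus for all $x,x'$,
$$d(x,x')\le f(x)+f(x')+W_{\rm dense}\le3S.$$
It therefore suffices to find a product distribution $\nu$ with $V(\nu)\ge3\beta S$ and the required marginals.

By (5), $W_{\rm conj}\le(1-3\theta)kS$. The conjunctions that are not high contribute at most $\frac{1-3\theta}{1-2\theta}S\le(1-\theta)S$ to (3). So the high conjunctions have total weight at least $\theta S$.

Lemma 10 now gives a random assignment $y$ with
$$\mathbb Ef(y)\ge\theta k^52^{-k}S\ge2k^42^{-k}S.$$
Since $f\le S$, the event $f(y)\ge k^42^{-k}S$ has probability at least $k^42^{-k}$. Repeat until it occurs.

Let $\nu$ be obtained by flipping each coordinate of this fixed $y$ independently with probability $\lambda$. Every local assignment on $k$ variables has $\nu$-probability at most $(1-\lambda)^k=1/(2k^2)$, with equality for the one that agrees with $y$. Hence each sparse constraint satisfied by $y$ has $\frac1{2k^2}\le r_i\le\frac12$. Therefore
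$$V(\nu)\ge\frac{f(y)}{4k^2}\ge\frac{k^2}4\,2^{-k}S\ge3\beta S.\qquad∎$$

**Remark (a smaller error term).** The proof uses only the conclusion of Lemma 10 and $3/k\le\theta<1/5$. Bakshi [Ba, Section 4] proves that if $X\sim\mathcal N(0,R)$ for a $k\times k$ correlation matrix $R\succeq\zeta J$, where $J$ is the all-ones matrix and $0<\zeta\le1$, then
$$\Pr[X\ge0]\ge2^{-k}e^{(k-1/\zeta)/\pi}.$$
The Gram matrix of $(u_a)_{a\in T}$ dominates $\|z_T\|^2J$, because $u_a-z_T\perp z_T$. So hyperplane rounding gives the conclusion of Lemma 10 with $\theta=8\ln k/k$. This reduces the $o(1)$ in Theorem 1 from $O(\sqrt{\log k/k})$ to $O(\log k/k)$.

## 5. The approximation algorithms

### Proof of Theorem 1

Take $\varepsilon=1/k$ and
$$\gamma_k=\Big(1-\frac4k\Big)\frac\beta{1+2\beta}=(1-o(1))\frac k{2^k}.$$
Proposition 11 gives a $\beta$-center $\nu_\rho$ of every cell. By (2), Lemma 9 applies with $\alpha=\beta/(1+\beta)$. This proves the first statement.

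Now suppose that only $c\in[0,1]$ is given. Compute
$$U=\max_\rho\big(\mathrm{val}(\nu_\rho)+V(\nu_\rho)/\beta\big),$$
and let $\nu$ be a center attaining the maximum. By (2), $U\ge\mathrm{OPT}$.

Suppose first that $V(\nu)\ge\beta U/2$. Then $\mathrm{val}(\nu)\ge\beta\,\mathrm{OPT}/2$. Moreover, $s$ copies of $\nu$ have diversity $2V(\nu)\ge\beta\,\mathrm{OPT}\ge\beta D(Q)/2$, by (1). Round this tuple using Proposition 6.

Otherwise, $U/2<\mathrm{val}(\nu)\le\mathrm{OPT}\le U$. The known number $Q'=cU/2$ then lies in $[Q/2,Q]$, and so $D(Q')\ge D(Q)$. Run the first algorithm with threshold $Q'$.

In both cases we obtain a $(\gamma_k/2,\gamma_k/2)$-approximation. ∎

### Proof of Theorem 3

We combine Proposition 6 with Trevisan's rounding [Tr] and farthest-point insertion [Go].

For each cell, consider the following linear relaxation. It has a marginal $t_v\in[0,1]$ for every free variable. For every constraint $i$, it has a distribution $\pi_i$ on assignments to the free variables of $C_i$, consistent with these marginals. Write $\tau_i=\Pr_{\pi_i}[C_i=1]$, and require $\sum_iw_i\tau_i\ge Q$.

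To a solution, associate the product distribution on the cell with marginals $\frac{k-1}{2k}+\frac{t_v}k$. If a local assignment has $\pi_i$-probability $z$, then each of its at most $k$ literals has marginal at least $z$ in the relaxation. By Bernoulli's inequality, its probability under the product distribution is at least
$$2^{-k}\Big(1+\frac{2z-1}k\Big)^k\ge2^{1-k}z.$$
Summing over accepting and over rejecting local assignments gives
$$r_i\ge2^{1-k}\tau_i,\qquad1-r_i\ge2^{1-k}(1-\tau_i).\tag{6}$$

Let $\nu_1$ be associated with any feasible solution in any cell. Given $\nu_1,\dots,\nu_{j-1}$, where $j\le s$, write $r_{li}=\Pr_{\nu_l}[C_i=1]$. Maximize
$$\min_{l<j}\ \sum_iw_i\big(\tau_i(1-r_{li})+(1-\tau_i)r_{li}\big)$$
over all cells and feasible solutions. This takes one linear program per cell. Let $\nu_j$ be associated with a maximizer.

By the triangle inequality, each $\nu_l$ is at distance less than $D(Q)/2$ from at most one member of an optimal tuple. Some member is therefore at distance at least $D(Q)/2$ from all of $\nu_1,\dots,\nu_{j-1}$. It is a feasible integral solution in its cell, so the maximum is at least $D(Q)/2$.

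By (6), $d(\nu_j,\nu_l)\ge2^{-k}D(Q)$ for all $l<j$, and $\mathrm{val}(\nu_j)\ge2^{1-k}Q$ for all $j$. Proposition 6, with $\varepsilon/4$ in place of $\varepsilon$, completes the proof. ∎

### Proof of Theorem 4

Put $\varepsilon=1/k$, $\xi=1/\ln k$ and $\ell=k/\sqrt{\ln k}$. By Lemma 9, it suffices to find in each cell a $\beta$-center whose value is at least $(1-2\xi)\alpha$ times the optimum in that cell.

Restrict the formula to the cell. Let $W_0$ be the weight of the identically true clauses, and let $W$ be the weight of the nonconstant clauses. The optimum in the cell is at most $W_0+W$, and all distances within the cell are at most $W$. Call a nonconstant clause *short* if it has at most $\ell$ remaining literals.

Suppose that the short clauses have weight at most $\xi W$. Use the center from Proposition 11. A nonconstant clause that is not short fails with probability at most $(1-\lambda)^\ell\le e^{-2\sqrt{\ln k}}\le\xi$. So the center has value at least $W_0+(1-\xi)^2W$, which suffices.

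Otherwise, compute an $\alpha$-approximate assignment in the cell. Let $\nu$ be obtained by flipping each free variable independently with probability $\xi$. Each satisfied clause stays satisfied with probability at least $1-\xi$, so $\nu$ has the required value. Each short clause has $r_i\ge\xi$ and $1-r_i\ge\xi^\ell$. Hence, for large $k$,
$$V(\nu)\ge\xi^{\ell+2}W=2^{-o(k)}W\ge\beta W,$$
and $\nu$ is a $\beta$-center. ∎

## 6. Hardness: proof of Theorem 2

We use Chan's theorem [Ch] in its $k$-player, that is $k$-partite, form.

> Let $k\ge3$, and let $G$ be a proper subgroup of $\mathbb F_2^k$ whose projection onto every pair of coordinates is surjective. Consider instances of total weight $1$, with variables partitioned into $X_1,\dots,X_k$ and constraints of the form
> $$(x_{v_1},\dots,x_{v_k})+b\in G,\qquad v_t\in X_t,\quad b\in\mathbb F_2^k.$$
> For every sufficiently small $\delta>0$, it is NP-hard to distinguish $\mathrm{OPT}\ge1-\delta$ from $\mathrm{OPT}\le|G|/2^k+\delta$.

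Write $N=2^r$, and choose distinct nonzero vectors $a_1,\dots,a_k\in\mathbb F_2^r$. They span $\mathbb F_2^r$ because $k\ge2^{r-1}$. The group
$$G=\{(\langle a_t,y\rangle)_{t\le k}:y\in\mathbb F_2^r\}$$
has size $N$ and satisfies the hypothesis.

**The value factor.** Suppose that $c_2>N/2^k$. Run the algorithm with $Q=1-\delta$ and a polynomial time cutoff. If $\delta$ is small and $\mathrm{OPT}\ge1-\delta$, then with constant probability it finds an assignment of value greater than $N/2^k+\delta$. In the other case no such assignment exists. This decides the gap problem.

**The diversity factor.** Split each constraint into its $N$ conjunctions, each with the original weight. This preserves the value of every assignment.

Let $x$ be optimal. For $g\in G$, obtain $x^g$ by adding $g_t$ to all variables in $X_t$, for each $t$. The assignments $x^g$ satisfy the same original constraints as $x$, and distinct $g$ satisfy them through distinct conjunctions. Hence $d(x^g,x^{g'})=2\,\mathrm{OPT}$ whenever $g\ne g'$.

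Take one disjoint copy of this instance for every function $\varphi:\{1,\dots,s\}\to G$, and multiply all weights by $N^{-s}$. The number of copies is constant, and the optimum is unchanged. Let the $j$-th assignment equal $x^{\varphi(j)}$ on the copy indexed by $\varphi$. Every two of these $s$ assignments are at distance $2(1-1/N)\mathrm{OPT}$. Thus, for both objectives,
$$D(0)\ge2(1-1/N)\,\mathrm{OPT}.$$

A tuple of diversity at least $c_1D(0)$ contains a pair at that distance or more. By (1), it contains an assignment of value at least $c_1(1-1/N)\mathrm{OPT}$. If $c_1(1-1/N)>N/2^k$, this decides the gap problem for small $\delta$.

Finally, negating every conjunction gives a $k$-SAT instance with the same distance function. So an algorithm for $k$-SAT with $Q=0$ would produce such a tuple too. ∎

## 7. The local lemma regime: proof of Theorem 5

The proof combines two known ideas. The Moser–Tardos distribution has high entropy [HSS, HS], and hypercontractivity controls the distance distribution of large subsets of the cube [KL].

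Let $\Lambda=\lfloor2^k/e\rfloor$. Each clause meets at most $\Lambda-1$ others. So each variable occurs in at most $\Lambda$ clauses, and $m\le\Lambda n/k$.

We use the following consequence of [MT] and [HSS]. Suppose that $p\in(0,1)$ satisfies $p(1-p)^{\Lambda-1}\ge2^{-k}$. Then the Moser–Tardos algorithm finds a satisfying assignment after at most $mp/(1-p)$ resamplings in expectation. Moreover, its output distribution $\mu$ gives every event at most $(1-p)^{-m}$ times its uniform probability.

Take $p=1-e^{-1/\Lambda}$. This is admissible, since
$$p(1-p)^{\Lambda-1}=\frac{e^{1/\Lambda}-1}e\ge\frac1{e\Lambda}\ge2^{-k}.$$
The density $f=2^n\mu$ therefore satisfies $0\le f\le e^{m/\Lambda}\le e^{n/k}$, and it has mean $1$ under the uniform measure.

Let $H$ be the Hamming distance between two independent samples from $\mu$, and let $T_\varepsilon$ be the noise operator with correlation $\varepsilon$. The Bonami–Beckner inequality [OD] states that $\langle f,T_\varepsilon f\rangle\le\|f\|_{1+\varepsilon}^2$. Since $\mathbb Ef^{1+\varepsilon}\le e^{\varepsilon n/k}$, it gives
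$$\mathbb E\big[(1+\varepsilon)^{n-H}(1-\varepsilon)^H\big]=\langle f,T_\varepsilon f\rangle\le e^{2\varepsilon n/k}.$$

If $H\le(\frac12-\frac1k-\varepsilon)n$, the logarithm of the quantity inside the expectation is at least
$$\frac n2\ln(1-\varepsilon^2)+n\Big(\frac1k+\varepsilon\Big)\ln\frac{1+\varepsilon}{1-\varepsilon}\ \ge\ -\varepsilon^2n+2\varepsilon n\Big(\frac1k+\varepsilon\Big)=\frac{2\varepsilon n}k+\varepsilon^2n.$$
By Markov's inequality, this event has probability at most $e^{-\varepsilon^2n}$. A union bound over the $\binom s2\le\frac12e^{\varepsilon^2n}$ pairs completes the proof. ∎

## References

- [Ba] A. Bakshi. On the approximability of Boolean Max-$k$-CSP. arXiv:2608.05331, 2026.
- [BKS] A. Bhangale, S. Kopparty, S. Sachdeva. Simultaneous approximation of constraint satisfaction problems. ICALP 2015.
- [Ch] S. O. Chan. Approximation resistance from pairwise-independent subgroups. *J. ACM* 63(3), 2016.
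- [CMM] M. Charikar, K. Makarychev, Y. Makarychev. Near-optimal algorithms for maximum constraint satisfaction problems. *ACM Trans. Algorithms* 5(3), 2009.
- [Fi] H. Finner. A generalization of Hölder's inequality and some probability inequalities. *Ann. Probab.* 20, 1992.
- [GLSS] D. Gavinsky, S. Lovett, M. Saks, S. Srinivasan. A tail bound for read-$k$ families of functions. *Random Structures Algorithms* 47, 2015.
- [Go] T. Gonzalez. Clustering to minimize the maximum intercluster distance. *Theoret. Comput. Sci.* 38, 1985.
- [GS] M. Goswami, A. Srinivasan. On diverse solutions to Max-$k$-CSP and bounded degree $k$-SAT. arXiv:2609.33156, 2026.
- [GW] M. Goemans, D. Williamson. New 3/4-approximation algorithms for the maximum satisfiability problem. *SIAM J. Discrete Math.* 7, 1994.
- [HRT] R. Hassin, S. Rubinstein, A. Tamir. Approximation algorithms for maximum dispersion. *Oper. Res. Lett.* 21, 1997.
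- [HS] D. Harris, A. Srinivasan. Algorithmic and enumerative aspects of the Moser–Tardos distribution. *ACM Trans. Algorithms* 13(3), 2017.
- [HSS] B. Haeupler, B. Saha, A. Srinivasan. New constructive aspects of the Lovász local lemma. *J. ACM* 58(6), 2011.
- [KL] G. Kalai, N. Linial. On the distance distribution of codes. *IEEE Trans. Inform. Theory* 41, 1995.
- [Ma] Y. Makarychev. Sharp analysis of Gaussian rounding for Boolean Max $k$-CSP. arXiv:2608.07800, 2026.
- [MM] K. Makarychev, Y. Makarychev. Approximation algorithm for non-Boolean Max $k$-CSP. APPROX 2012.
- [MT] R. Moser, G. Tardos. A constructive proof of the general Lovász local lemma. *J. ACM* 57(2), 2010.
- [OD] R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
- [RRT] S. Ravi, D. Rosenkrantz, G. Tayi. Heuristic and special case algorithms for dispersion problems. *Oper. Res.* 42, 1994.
- [Tr] L. Trevisan. Parallel approximation algorithms by positive linear programming. *Algorithmica* 21, 1998.
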